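\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Om}{\textit{Om}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{flushleft}\Large\textbf{Loop Quantum effects on the \textit{Om}-diagnostic in the Future Universe: beyond the Effective Equations}\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the future of the loop quantum correction to the \textit{Om} diagnostic for five Chaplygin gases and for general dark energy. We use the quantum evolution equation in dust time, with no assumption of semiclassicality. For a monotone dark energy density and any state of positive dust energy, the deviation from Einstein gravity decays in time average if and only if that density tends to zero. For the generalized, modified and cosmic Chaplygin gases with a subcritical limiting density, the deviation tends to a positive constant which is the same for all states. For dark energy diluting as a power law with $-1<w<0$, we find the exact decay law on a dense set of states, and prove that the effective Friedmann equation underestimates the deviation in every state. If $w<-1/3$, the critical density is replaced by a smaller, explicit one. If $w\ge-1/3$, quantum fluctuations exceed the holonomy correction by an unbounded factor.
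\end{abstract}

{\it Pacs. No.: 98.80.Qc, 04.60.Pp, 95.36.+x}

\section{Introduction}

The late acceleration of the universe is usually attributed to dark energy (DE), and the Chaplygin gases are among its most studied fluid models \cite{Chap}. Four of them have an equation of state (EoS) of the form
\begin{equation}\label{eos}
p=A\rho-B\rho^{-\alpha},\qquad 0\le\alpha\le1,\quad B>0 .
\end{equation}
The generalized Chaplygin gas (GCG) has $A=0$ and constant $B$. The modified gas (MCG) allows a constant $A>0$. The variable modified gas (VMCG) lets $B=B_0a^{-m}$ depend on the scale factor $a$, and the new variable modified gas (NVMCG) also has $A=A_0a^{-\nu}$, where we take $A_0,\nu>0$. The fifth model is the generalized cosmic Chaplygin gas (GCCG) \cite{GD},
\begin{equation}\label{gccg}
p=-\rho^{-\alpha}\left[C+(\rho^{1+\alpha}-C)^{-\omega}\right],\qquad \omega<0,\quad\omega\ne-1 .
\end{equation}

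Such models are conveniently compared through the diagnostic of Sahni, Shafieloo and Starobinsky \cite{SSS},
\begin{equation}\label{om}
\Om(z)=\frac{H^2(z)/H_0^2-1}{(1+z)^3-1},
\end{equation}
which is constant for flat $\Lambda$CDM. It was applied to the GCG in \cite{LuXu}, and a recent development is \cite{Bag}.

In loop quantum cosmology (LQC) the volume is discrete and the wave function obeys a difference equation \cite{AS}. Work on DE in LQC normally replaces this equation by an effective Friedmann equation with a $\rho^2$ correction. This is how the avoidance of future singularities was found \cite{SST,BHO}. In the same setting Rudra \cite{Rudra} plotted \textit{Om} for the five gases at chosen parameter values. He concluded that the loop quantum deviation is large at early times and keeps decaying in the future, and he left open how effective LQC is in that regime.

Less is known beyond the effective equation. The closest work is that of Husain and Paw\l owski \cite{HP}, whose model we adopt. They solved it for dust and a cosmological constant. They also obtained an exact Friedmann equation for any matter, but it contains a dispersion term whose evolution must be found separately. Ashtekar and Gupt \cite{AG} showed, in the soluble model with a massless scalar field, that the spread of a state lowers the critical density. Bojowald \cite{Boj} discusses such fluctuation terms and the difficulty of extending them beyond soluble models. The Hamiltonian of \cite{HP} is an unbounded Jacobi matrix. The transition of such matrices from continuous to discrete spectrum is well known \cite{JN,ApG,Yaf}, and we claim no novelty for the spectral types found below.

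Our aim is to answer the question of \cite{Rudra} in the quantum theory itself, for DE models that are not exactly soluble. Theorem 1 decides when the deviation decays. Theorem 2 evaluates the dispersion term of \cite{HP} at late times and compares it with the $\rho^2$ term. Section 2 contains the theorems, their proofs and their application to each gas. Section 3 discusses the cosmological implications, and section 4 concludes.

\section{Exact loop quantum effects on the \textit{Om} diagnostic for Chaplygin gas dark energy}

For a flat universe with total density $\rho=\rho_E+\rho_M$, Einstein gravity and effective LQC give
\begin{equation}\label{fried}
H_E^2=\frac{\kappa^2}{3}\rho,\qquad H_L^2=\frac{\kappa^2}{3}\rho\left(1-\frac{\rho}{\rho_1}\right),
\end{equation}
where $\rho_1$ is the critical density. We measure time in units of $t_1=(3\kappa^2\rho_1)^{-1/2}$.

In the quantum theory of \cite{HP} the dust, here the dark matter, supplies proper time. The volume of a comoving cell takes the values $V=nV_1$, with $n=1,2,\dots$ and $V_1=\hbar/(\rho_1t_1)$. The conservation law makes the DE density a function of volume, and we put $f_n=\rho_E(nV_1)/\rho_1$. Only its behaviour at large $n$ will be restricted. On $\ell^2(\mathbb N)$ define
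\[
N|n\rangle=n|n\rangle,\quad S|n\rangle=|n+1\rangle,\quad L=\tfrac14(2-S-S^*),\quad Y=\tfrac i4(S-S^*).
\]
The total density operator is $\rho_1L$, with $0\le L\le1$, and the Hubble operator is $Y/(3t_1)$. The dust energy is $M=\rho_1V_1h$, where $h=N^{1/2}LN^{1/2}-Nf_N$, that is,
\begin{equation}\label{h}
(h\psi)_n=n(\tfrac12-f_n)\psi_n-j_n\psi_{n+1}-j_{n-1}\psi_{n-1},\qquad j_n=\tfrac14\sqrt{n(n+1)} .
\end{equation}
Since $\sum1/j_n=\infty$, Carleman's criterion shows that $h$ is essentially self-adjoint on finitely supported vectors, and $|1\rangle$ is a cyclic vector \cite{Teschl}. The evolution is $\psi(t)=e^{-iht}\psi$. The opposite sign convention is equivalent to this one by complex conjugation. A \emph{state} is any unit vector. It has \emph{positive dust energy} if it lies in the spectral subspace of $h$ for $(0,\infty)$.

Let $\ell=\langle L\rangle$ and $\eta=\langle Y\rangle$ be expectation values in $\psi(t)$. Then $\langle S\rangle=1-2\ell-2i\eta$, and so
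\begin{equation}\label{exact}
\eta^2=\ell-\delta,\qquad \delta=\ell^2+\frac\sigma4,\qquad
\sigma=1-|\langle S\rangle|^2=\min_{\zeta\in\mathbb C}\|(S-\zeta)\psi(t)\|^2 .
\end{equation}
This is the exact Friedmann equation of \cite{HP}, with its dispersions collected in $\sigma$.

The redshift is given by $(1+z)^3=\exp(-\int_0^t\eta\,dt)$. The diagonal operator with entries $G_n=\sum_{k=1}^{n-1}1/(4j_k)=\ln n+O(1)$ satisfies $i[h,G]=Y$. Truncating $G$ and using monotone convergence gives
\begin{equation}\label{G}
\int_0^t\eta\,dt=\langle G\rangle_t-\langle G\rangle_0\qquad\text{if }\langle\ln N\rangle_0<\infty .
\end{equation}
Thus $z$ follows the geometric mean of the volume.

Let $\Om_Q$ be (\ref{om}) evaluated with $H_Q=\eta/(3t_1)$. Let $\Om_E$ and $\Om_L$ be evaluated with (\ref{fried}) at $\rho=\rho_1\ell$. As in \cite{Rudra}, the theories are compared at the same density and with the same constant $H_0$.\footnote{Equations (11) and (12) of \cite{Rudra} contain $H+dH/dz$ in place of $H$. We use the original definition (\ref{om}).} By (\ref{exact}),
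\begin{equation}\label{dev}
\Om_Q-\Om_E=\frac{\kappa^2\rho_1}{3H_0^2}\,\frac{\delta}{1-(1+z)^3},\qquad
R:=\frac{\Om_Q-\Om_E}{\Om_L-\Om_E}=1+\frac{\sigma}{4\ell^2}.
\end{equation}
We call $\delta$ the deviation. The effective equation predicts it correctly at late times precisely when $R\to1$.

We call $f$ \emph{regular} if, for large real $n$, it is smooth and positive, tends to zero, and satisfies $|f^{(k)}|\le C_kn^{-k}f$ for every $k$.

\begin{theorem}
Let $f_n\to r=\rho_\infty/\rho_1\in[0,\infty]$.
\begin{enumerate}
\item[(a)] If $r>0$, then $\inf_t\delta(t)>0$ for every state.
\item[(b)] Let $0<r<1$, let $f$ be eventually monotone, and let the pressure be bounded, in the sense that $n(f_{n+1}-f_n)=O(1)$. Then every state has $\ell\to r$, $\eta\to\sqrt{r(1-r)}$ and $R\to1$ as $t\to\infty$. Hence $z\to-1$ and
\begin{equation}\label{floor}
\Om_Q-\Om_E\longrightarrow\frac{\kappa^2\rho_\infty^2}{3H_0^2\rho_1}.
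\end{equation}
If the dust energy is positive, $\Om_Q-\Om_L$ is not $O((1+z)^\epsilon)$ for any $\epsilon>0$.
\item[(c)] If $r>1$, then $\ell$ and $\eta$ are almost periodic in every state, and $\eta$ has mean zero.
\item[(d)] Let $r=0$ and let the dust energy be positive. If $f$ is eventually monotone, then $T^{-1}\int_0^T\delta\,dt\to0$. If $f$ is regular, then $\delta\to0$, and $z\to-1$ whenever $\langle\ln N\rangle_0<\infty$.
\end{enumerate}
\end{theorem}

In the next theorem $\Delta$ denotes the standard deviation of an operator in the initial state. It is infinite outside the domain of the operator.

\begin{theorem}
Let $f$ be regular and $f\sim cn^{-s}$, where $c>0$, $s=1+w$ and $-1<w<0$. There is a unitary map $U:L^2(\mathbb R,dE)\to\ell^2(\mathbb N)$ with $U^{-1}hU=E$ for which the following holds. Put $\Theta=U(-i\partial_E)U^{-1}$ and $\mathcal D=UC_c^\infty(\mathbb R)$, and let $n_t\sim(s\sqrt c\,t/2)^{2/s}$.
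\begin{enumerate}
\item[(a)] For every state in $\mathcal D$, the product $(1+z)^3n_t$ has a positive finite limit, $\ell\sim4/(st)^2$, and
\begin{equation}\label{rates}
R\sim\begin{cases}
1+\frac14(1+w)^2(\Delta\Theta)^2, & -1<w<-\frac13,\\[2mm]
\dfrac{(\Delta h)^2}{36c^3}\,\ln^2n_t, & w=-\frac13,\\[3mm]
\left(\dfrac{w}{1+3w}\right)^2\dfrac{(\Delta h)^2}{c^3}\,n_t^{1+3w}, & -\frac13<w<0 .
\end{cases}
\end{equation}
\item[(b)] For every state, $\liminf R\ge1+\frac14(1+w)^2(\Delta\Theta)^2>1$ if $w<-\frac13$, and $R\to\infty$ if $w\ge-\frac13$.
\end{enumerate}
\end{theorem}

The subspace $\mathcal D$ is dense, and it contains a dense subset of the states of positive dust energy. For $w<-1/3$ the proof identifies $\Theta$ as the asymptotic time delay of the expansion.

\subsection{The limit of the deviation}

We write $1_I(h)$ for the spectral projection of $h$ on a set $I$.

\begin{lemma}
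If $r<\infty$, then $(L-r)1_I(h)$ is compact for every bounded $I$. In particular, $(L-r)\psi(t)\to0$ along any sequence of times on which $\psi(t)\to0$ weakly.
\end{lemma}

\begin{proof}
By (\ref{h}), $L-r-N^{-1}h$ is tridiagonal with entries tending to zero, so it is compact. The operator $N^{-1}$ is compact and $h1_I(h)$ is bounded. For the last statement, note that $\|\psi(t)-1_I(h)\psi(t)\|$ is independent of $t$ and is small for large $I$.
\end{proof}

Let $\mu$ be the spectral measure of $|1\rangle$. The spectral representation is
\begin{equation}\label{spec}
\psi_n(t)=n^{-1/2}\int e^{-iEt}\hat\psi(E)\phi_n(E)\,d\mu(E),\qquad \|\psi\|=\|\hat\psi\|_{L^2(\mu)},
\end{equation}
where $\phi_0=0$, $\phi_1=1$ and
\begin{equation}\label{rec}
\phi_{n+1}+\phi_{n-1}=(2-4g_n)\phi_n,\qquad g_n=f_n+E/n .
\end{equation}
When $0<g_n<1$ we define $\theta_n(E)\in(0,\pi)$ by $g_n=\sin^2(\theta_n/2)$, so that $2-4g_n=2\cos\theta_n$. The next lemma is a version of the truncation argument of \cite{Carmona,ApG}.

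\begin{lemma}
Let $I$ be a compact interval. For large $n$ let $\xi_n(E)$ be continuous on $I$, with $\im\xi_n>0$ and $|\xi_n(E)-\xi_n(E')|\le C\im\xi_n(E)$ for $E,E'\in I$. Suppose that
\begin{equation}\label{b}
b_n=\xi_n+\xi_{n-1}^{-1}-2+4g_n
\end{equation}
satisfies $\sum_n\sup_I(|b_n|/\im\xi_n)<\infty$. Then $\phi_n^2\im\xi_n$ is uniformly bounded on $I$, and $\mu$ is absolutely continuous with bounded density in the interior of $I$.
\end{lemma}

\begin{proof}
Put $D_n=\phi_{n+1}-\xi_n\phi_n$ and $P_n=|D_n|^2/\im\xi_n$. Since $\phi$ is real, $|D_n|\ge|\phi_n|\im\xi_n$ and $P_n>0$. From (\ref{rec}) and (\ref{b}),
\begin{equation}\label{flux}
\frac{D_{n-1}}{\xi_{n-1}}=D_n+b_n\phi_n,\qquad \frac{\im\xi_{n-1}}{|\xi_{n-1}|^2}=\im\xi_n-\im b_n .
\end{equation}
Hence $P_{n-1}/P_n=1+O(|b_n|/\im\xi_n)$, and $P_n$ lies between two positive constants on $I$. This gives the first claim.

Fix $E_0\in I$ and let $\zeta_n=\xi_n(E_0)$. Let $h^{(n)}$ be the restriction of $h$ to the first $n$ sites, with $-n\zeta_n/4$ added to the last diagonal entry. For real $E$, the matrix $h^{(n)}-E$ sends $(k^{-1/2}\phi_k)_{k\le n}$ to $\frac14\sqrt n(\phi_{n+1}-\zeta_n\phi_n)|n\rangle\ne0$. So all its eigenvalues lie in the open lower half-plane, and the resolvent identity gives
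\begin{equation}\label{dens}
\im\langle1|(h^{(n)}-E)^{-1}|1\rangle=\frac{4\im\zeta_n}{|\phi_{n+1}-\zeta_n\phi_n|^2}.
\end{equation}
By hypothesis $|D_n|\le(1+C)|\phi_{n+1}-\zeta_n\phi_n|$ and $\im\zeta_n\le(1+C)\im\xi_n$. Thus (\ref{dens}) is at most $4(1+C)^3/P_n$ on $I$. Essential self-adjointness implies that the resolvents of $h^{(n)}$ converge strongly to that of $h$ in the upper half-plane. Therefore $\pi\mu$ is the weak limit of the measures with densities (\ref{dens}), and the second claim follows.
\end{proof}

For regular $f$ we need a discrete WKB approximation. Let $I\subset(0,\infty)$ be compact. If $nf_n\to\infty$, we allow any compact $I\subset\mathbb R$. Write $F\in\Sigma(\lambda)$ if
\[
|\partial_n^k\partial_E^lF|\le C_{kl}\lambda(n)n^{-k}\qquad\text{for all }k,l,\text{ for large real }n\text{ and for }E\in I.
\]
With $\beta=(f+1/n)^{1/2}$ we have $\theta\in\Sigma(\beta)$, $\theta\asymp\beta$ and $n\beta^2\ge1$.

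\begin{lemma}
For regular $f$ there is a function $\xi$, given by a formula independent of $I$, such that
\[
\xi-e^{i\theta}\in\Sigma(1/n),\qquad \arg\xi-\theta\in\Sigma(\beta/n),\qquad b\in\Sigma(n^{-3}).
\]
Consequently $h$ is purely absolutely continuous on $(0,\infty)$, and on $\mathbb R$ if $nf_n\to\infty$.
\end{lemma}

\begin{proof}
The choice $\xi=e^{i\theta}$ has residual $b\in\Sigma(\beta/n)$. Suppose $b\in\Sigma(\lambda)$ with $\lambda\le\beta/n$. Add to $\xi$ the correction $d=-b/(1-\xi^{-2})\in\Sigma(\lambda/\beta)$. The new residual is $d_n\xi_n^{-2}-d_{n-1}\xi_{n-1}^{-2}$ plus a term in $\Sigma(\lambda^2/\beta^2)$, so it lies in $\Sigma(\lambda/(n\beta))$. Each step gains at least $n^{-1/2}$, and four steps suffice.

Up to $\Sigma(n^{-2})$, the first correction is the real function $-\partial_n\theta/(2\sin\theta)\in\Sigma(1/n)$. The later corrections lie in $\Sigma(1/(n^2\beta))\subset\Sigma(\beta/n)$. This proves the statement about $\arg\xi$. Finally, $\im\xi\asymp\beta$ and $\xi-1=O(\beta)$, so Lemma 2 applies.
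\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{Part (c).} Since $L\le1$, we have $-h\ge\epsilon N-C$ for some $\epsilon>0$. So $h$ has compact resolvent and $\psi(t)$ is almost periodic. The eigenvalues are simple, and $\langle Y\rangle$ vanishes on the real eigenvectors. Hence $\eta$ has mean zero.

\emph{Part (a).} We use $\delta\ge\ell^2$ and
\[
4\ell=\|(S-1)\psi(t)\|^2=|\psi_1(t)|^2+\sum_n|\psi_{n+1}(t)-\psi_n(t)|^2 .
\]
If $\ell\to0$ along a sequence of times, then $\psi(t)\to0$ weakly along it. For $r\le1$, Lemma 1 then gives $\ell\to r>0$, a contradiction. For $r>1$ the orbit is precompact, so it cannot tend weakly to zero.

\emph{Part (b).} The sequence $e_n=|f_{n+1}-f_n|+n^{-2}$ is summable. So Lemma 2 applies with $\xi_n=e^{i\theta_n}$ on every compact interval, and $\im\xi_n$ is bounded below. Thus $\psi(t)\to0$ weakly by the Riemann--Lebesgue lemma, and $e^{iht}Le^{-iht}\to r$ strongly by Lemma 1. Also, Plancherel's theorem applied to (\ref{spec}) gives
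\begin{equation}\label{smooth}
\sup_n\int n|\chi_n(t)|^2dt\le C_I\|\chi\|^2\qquad\text{if }\chi=1_I(h)\chi,\ I\text{ compact}.
\end{equation}

We now use Kato's smoothness method \cite{Kato}. Since the pressure is bounded, $[S^*,h]$ is a bounded operator, and (\ref{h}) yields
\[
([S^*,h]\psi)_n=\frac{(h\psi)_{n+1}}{n+1}-n(f_{n+1}-f_n)\psi_{n+1}+O(n^{-1})\left(|\psi_n|+|\psi_{n+2}|\right).
\]
Let $\psi$ have compact spectral support and put $\Xi(t)=e^{iht}S^*\psi(t)$. For $\chi$ as in (\ref{smooth}), the Cauchy--Schwarz inequality gives
\[
|\langle\chi,\Xi(t'')-\Xi(t')\rangle|^2\le C_I'\|\chi\|^2\int_{t'}^{t''}\sum_ne_n\,n\Big(|(h\psi)_{n+1}(t)|^2+\sum_{k=0}^2|\psi_{n+k}(t)|^2\Big)dt .
\]
The integrand is integrable over $\mathbb R$ by (\ref{smooth}). Hence $1_I(h)\Xi(t)$ converges in norm for every compact $I$. Since $\|h\Xi(t)\|$ is bounded, $\Xi(t)$ itself converges. By density, and because $S=2-4L-S^*$, the strong limit $Y_+=\lim e^{iht}Ye^{-iht}$ exists.

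The identity $Y^2=L(1-L)-\frac18|1\rangle\langle1|$ gives $Y_+^2=r(1-r)$. For finitely supported $\psi$, equation (\ref{G}) shows that $\int_0^t\eta\,dt$ is bounded below, so $Y_+\ge0$. Therefore $Y_+=\sqrt{r(1-r)}$. Now (\ref{exact}) gives $\sigma\to0$, and (\ref{floor}) follows from (\ref{dev}).

The last claim uses Khalfin's argument \cite{Khalfin}. We have $\sigma\ge1-\|S^*\psi(t)\|^2=|\psi_1(t)|^2$. For positive dust energy, (\ref{spec}) shows that $\psi_1(t)$ is the boundary value of a nonzero bounded analytic function in the lower half-plane. Hence $\int\ln|\psi_1(t)|\,(1+t^2)^{-1}dt>-\infty$. This excludes exponential decay of $\sigma$, whereas $1+z$ does decay exponentially.

\emph{Part (d).} For regular $f$, Lemma 3 gives $\psi(t)\to0$ weakly. Then $\delta\le\ell\to0$ by Lemma 1, and $\langle G\rangle_t\to\infty$ in (\ref{G}).

For monotone $f$ we show that no $E>0$ is an eigenvalue. For large $n$, the sequence $g_n$ decreases and lies in $(0,1)$. By (\ref{rec}),
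\[
F_n:=\frac{(\phi_{n+1}-\phi_n)^2}{g_n}+4\phi_n\phi_{n+1}=\frac{(\phi_n-\phi_{n-1})^2}{g_n}+4\phi_n\phi_{n-1}\ge F_{n-1}>0 .
\]
So $F_n\ge F_*>0$ eventually. Consider a maximal run of sites, starting at a large $n$, on which $\phi$ has one strict sign. By Sturm comparison and $g_k\ge E/k$, its length is $O(\sqrt n)$. At a maximum of $|\phi|$ on the run, (\ref{rec}) gives $|\phi_{k+1}-\phi_k|\le4g_k|\phi_k|$, and so $F_*\le20\phi_k^2$. Since $|\phi|$ is concave on the run, it is at least half of this maximum on at least half of the sites. The zeros of $\phi$ are isolated, so $\sum\phi_n^2/n=\infty$, and $E$ is not an eigenvalue.

The RAGE theorem says that, on the continuous spectral subspace, the expectation of a compact operator tends to zero in time average \cite{RS}. By Lemma 1 the same holds for $\ell$, and hence for $\delta\le\ell$.
\end{proof}

\subsection{The rate of decay}

To prove Theorem 2 we build accurate outgoing wave packets and compute the action of $S$ on them. The construction of $U$ follows Cook's method with a modified phase, as in long-range scattering \cite{Dollard,RS}.

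\begin{proof}[Proof of Theorem 2]
\emph{Step 1: outgoing waves.} Choose $k_0\ge2$ so that $0<f_n<1$ for $n\ge k_0$. For these $n$ put
\[
v_n=n\sqrt{f_n(1-f_n)},\qquad \tau_n=\sum_{k=k_0}^{n-1}\frac1{v_k}\sim\frac{2n^{s/2}}{s\sqrt c},\qquad
q_n=\begin{cases}1,&s<\frac23,\\ (\ln n)/(2c^{3/2}),&s=\frac23,\\ n^{3s/2-1}/\big((3s-2)c^{3/2}\big),&s>\frac23 .\end{cases}
\]
For $n<k_0$ put $v_n=q_n=1$ and $\tau_n=0$. Define $n_t$ by $\tau_{n_t}\le t<\tau_{n_t+1}$. In this step $o(1)$ means a function of $E$ that tends to zero with all derivatives, locally uniformly. From $\partial_E\theta_k=1/(k\sqrt{g_k(1-g_k)})$ and $kf_k\to\infty$ we get
\begin{equation}\label{taylor}
\theta_k(E)=\theta_k(0)+\frac E{v_k}-\frac{E^2/2+o(1)}{2k^2f_k^{3/2}} .
\end{equation}
The sum of $1/(2k^2f_k^{3/2})$ over $k<n$ converges if $s<\frac23$, and is asymptotic to $q_n$ otherwise.

Take $\xi_n$ from Lemma 3. Cut off $\ln\xi_n$ smoothly in $E$, outside intervals that exhaust $\mathbb R$ as $n\to\infty$, so that it is defined for all $n$ and $E$. On a compact interval this affects only finitely many $n$. Put $\Phi_n=\Phi_1\prod_{k<n}\xi_k$. By the second identity in (\ref{flux}), $|\Phi_n/\Phi_1|^2\im\xi_n$ converges with all derivatives to a positive function. Moreover $\im\xi_n=(2v_n/n)(1+o(1))$, and $\sum_k(\arg\xi_k-\theta_k)$ converges with all derivatives. So we can choose a smooth nonvanishing $\Phi_1(E)$ such that
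\begin{equation}\label{wkb}
n^{-1/2}\Phi_n=v_n^{-1/2}(1+o(1))\,e^{i(\gamma_n+E\tau_n-Q_n(E))} .
\end{equation}
Here $\gamma_n$ is a real constant, $Q_n=0$ for $s<\frac23$, and $Q_n=q_n(E^2/2+o(1))$ is real for $s\ge\frac23$.

\emph{Step 2: wave packets.} For $u\in C_c^\infty(\mathbb R)$ define
\[
(W_tu)_n=(2\pi n)^{-1/2}\int u(E)\Phi_n(E)e^{-iEt}dE,\qquad y=\frac{\tau_n-t}{q_n}.
\]
For every $k$,
\begin{equation}\label{bound}
|(W_tu)_n|\le C_k(v_nq_n)^{-1/2}(1+|y|)^{-k},
\end{equation}
and as $n\to\infty$, uniformly for bounded $y$,
\begin{equation}\label{profile}
(W_tu)_n=(v_nq_n)^{-1/2}\left(e^{i\Gamma_{n,t}}\tilde u(y)+o(1)\right),
\end{equation}
with a real phase $\Gamma_{n,t}$ independent of $u$. For $s<\frac23$, both follow from (\ref{wkb}) and integration by parts, with $\tilde u(y)=(2\pi)^{-1/2}\int u(E)e^{iEy}dE$. For $s\ge\frac23$, the phase is $q_n(Ey-E^2/2+o(1))$ and $q_n\to\infty$. Stationary phase for bounded $y$, and integration by parts for large $|y|$, then give both statements with $\tilde u=u$. The constants in (\ref{bound}) depend only on the support of $u$ and on finitely many of its derivatives. So (\ref{bound}) also applies to amplitudes that depend on $n$ and $t$.

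Since $s<1$, we have $q_n=O(\tau_n^{1-\epsilon})$ for some $\epsilon>0$. By (\ref{bound}), the sites with $|\tau_n-t|>t/2$ therefore contribute less than any power of $1/t$ to the norm, even after multiplication by powers of $n$ and $t$. On the remaining sites $n\asymp n_t$. For bounded $y$ we have $n/n_t\to1$, and successive values of $y$ differ by $(1+o(1))/(v_nq_n)$. Thus $\|W_tu\|^2$ is asymptotic to a Riemann sum, with tails controlled by (\ref{bound}), and
\begin{equation}\label{norm}
\|W_tu\|\to\|\tilde u\|_{L^2}=\|u\|_{L^2}.
\end{equation}

For $n\ge2$, the vector $(h-i\partial_t)W_tu$ is the packet with amplitude $-nb_nu/4$. The site $n=1$ is negligible as above. Since $nb_n\in\Sigma(n^{-2})$, this vector has norm $O(n_t^{-2})=O(t^{-4})$. Therefore $Uu=\lim e^{iht}W_tu$ exists and
\begin{equation}\label{cook}
\|e^{-iht}Uu-W_tu\|=O(t^{-3}).
\end{equation}
By (\ref{norm}), $U$ extends to an isometry. It intertwines $E$ with $h$, because $W_{t+t'}u=W_t(e^{-iEt'}u)$. As $h$ has a cyclic vector, the range of $U$ is the range of $1_\Omega(h)$ for a Borel set $\Omega$. The intertwining property forces the complement of $\Omega$ to have Lebesgue measure zero. By Lemma 3, $U$ is onto.

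For $s<\frac23$, equation (\ref{profile}) shows that the distribution of $t-\tau_N$ converges to that of $\Theta$. This is why we call $\Theta$ the time delay.

\emph{Step 3: the shift.} Put $\vartheta_t=\theta_{n_t}(0)$ and $\varepsilon_t=f_{n_t}q_{n_t}$. Then $f_{n_t}\sim4/(st)^2$, and
\[
t^{-3}=o(\varepsilon_t),\qquad 1/n_t=o(\varepsilon_t),\qquad \varepsilon_t=o(f_{n_t}^{1/2}),\qquad \frac1{v_{n_t}\varepsilon_t}\to\max(3s-2,0).
\]
The function $\ln(n^sf)$ converges and has a bounded second derivative with respect to $\ln n$. Hence $nf'/f\to-s$, and
\[
\partial_n\theta_n(0)=nf'/v_n\sim-sf_n/v_n .
\]
Applying $S^*$ to $W_tu$ multiplies the amplitude by $\xi_n\sqrt{n/(n+1)}$, which equals $e^{i\theta_n(E)}$ up to $\Sigma(1/n)$. By (\ref{taylor}) and the last two displays,
\begin{equation}\label{mult}
\frac{\xi_n\sqrt{n/(n+1)}-e^{i\vartheta_t}}{i\varepsilon_t}=-sy+\max(3s-2,0)\,E+o(1)
\end{equation}
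for bounded $y$, with all $E$-derivatives. For $|\tau_n-t|\le t/2$, the left side and its $E$-derivatives are $O(1+|y|)$. Elsewhere they are polynomially bounded. So we may use (\ref{mult}) in the Riemann sum of Step 2.

By (\ref{profile}), multiplication by $y$ acts asymptotically on $u$ as $i\partial_E$ if $s<\frac23$, and as $E$ otherwise. Accordingly define
\[
K=s\Theta\quad(s<\tfrac23),\qquad K=-2(1-s)h\quad(s\ge\tfrac23).
\]
In both cases $K$ is essentially self-adjoint on $\mathcal D$ and has no eigenvectors. The operator $S$ is treated in the same way, with multiplier $\xi_{n-1}^{-1}\sqrt{n/(n-1)}$. Using (\ref{cook}), we obtain for $\chi\in\mathcal D$, in norm,
\begin{equation}\label{key}
\begin{aligned}
(S^*-e^{i\vartheta_t})\chi(t)&=i\varepsilon_te^{-iht}K\chi+o(\varepsilon_t),\\
(S-e^{-i\vartheta_t})\chi(t)&=-i\varepsilon_te^{-iht}K\chi+o(\varepsilon_t).
\end{aligned}
\end{equation}

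\emph{Step 4: part (a).} Let $\psi\in\mathcal D$. Since $|e^{-i\vartheta_t}-1|^2=4f_{n_t}$, equations (\ref{key}) and (\ref{exact}) give
\[
\ell\sim f_{n_t},\qquad \sigma\sim\varepsilon_t^2(\Delta K)^2,\qquad R-1\sim\tfrac14q_{n_t}^2(\Delta K)^2 .
\]
This is (\ref{rates}). They also give $\eta=v_{n_t}/n_t+O(\varepsilon_t)$. The error is integrable, because $\varepsilon_t=O(t^{-2}\ln t+t^{1-2/s})$. The first term integrates to $1/n$ over $[\tau_n,\tau_{n+1})$. Hence $\int_0^t\eta\,dt-\ln n_t$ converges, which proves the statement about $z$.

\emph{Step 5: part (b).} Let $\psi$ be any state, and suppose that $R\to R_\infty<\infty$ along a sequence $t\to\infty$. We work along this sequence. By Lemmas 1 and 3 we have $\ell\to0$, and by (\ref{dev}) we have $\sqrt\sigma=O(\ell)$. Put $\zeta_t=\langle S\rangle$, so that $\|(S-\zeta_t)\psi(t)\|=\sqrt\sigma$. Pairing this vector with $\chi(t)$, where $\chi\in\mathcal D$, and using (\ref{key}) gives
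\begin{equation}\label{test}
\left|-i\varepsilon_t\langle K\chi,\psi\rangle+(e^{-i\vartheta_t}-\zeta_t)\langle\chi,\psi\rangle\right|\le\sqrt\sigma\,\|\chi\|+o(\varepsilon_t).
\end{equation}
One choice of $\chi$ with $\langle\chi,\psi\rangle\ne0$ shows that $\zeta_t-e^{-i\vartheta_t}=O(\sqrt\sigma+\varepsilon_t)$. Therefore
\[
2\sqrt\ell=\|(S-1)\psi(t)\|=2f_{n_t}^{1/2}(1+o(1))+O(\ell),
\]
and so $\ell\sim f_{n_t}$. It follows that $\sqrt\sigma/\varepsilon_t\to\lambda$, where $\lambda=2\sqrt{R_\infty-1}$ for $s<\frac23$ and $\lambda=0$ otherwise.

Pass to a subsequence on which $(e^{-i\vartheta_t}-\zeta_t)/(i\varepsilon_t)$ has a limit $c_0$. Then (\ref{test}) gives
\[
|\langle K\chi,\psi\rangle-c_0\langle\chi,\psi\rangle|\le\lambda\|\chi\|\qquad\text{for all }\chi\in\mathcal D .
\]
So $\psi$ lies in the domain of $K$ and $\Delta K\le\lambda$. For $s<\frac23$ this is the stated lower bound on $R_\infty$. For $s\ge\frac23$ it would make $\psi$ an eigenvector of $h$. This is impossible, so $R\to\infty$.
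\end{proof}

\subsection{Generalized Chaplygin gas}

We now solve $a\,d\rho_E/da=-3(\rho_E+p)$, with $a\propto V^{1/3}$, for each gas. We always assume that $\rho_E^{1+\alpha}>0$ at large $a$. For the GCG,
\begin{equation}
\rho_E^{1+\alpha}=B+C_1a^{-3(1+\alpha)},\qquad \rho_\infty=B^{1/(1+\alpha)} .
\end{equation}
By Theorem 1(a) the deviation decays in no state. The density is monotone and the pressure has a finite limit. So for $\rho_\infty<\rho_1$ every state obeys
\begin{equation}
\Om_Q-\Om_E\to\frac{\kappa^2B^{2/(1+\alpha)}}{3H_0^2\rho_1}.
\end{equation}

\subsection{Modified Chaplygin gas}

Here
\begin{equation}
\rho_E^{1+\alpha}=\frac B{1+A}+C_2a^{-3(1+A)(1+\alpha)} .
\end{equation}
The conclusions for the GCG hold with $B/(1+A)$ in place of $B$.

\subsection{Variable Modified Chaplygin gas}

Put $m_0=3(1+\alpha)$ and $m_*=(1+A)m_0$. Then
\begin{equation}
\rho_E^{1+\alpha}=\frac{m_0B_0}{m_*-m}\,a^{-m}+C_3a^{-m_*},
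\end{equation}
where the first term becomes $m_0B_0a^{-m}\ln a$ if $m=m_*$. For $m<0$ the density diverges and Theorem 1(c) applies. The case $m=0$ is the MCG. For $m>0$ the function $f$ is regular, so the deviation decays by Theorem 1(d). For $0<m<m_0$, Theorem 2 applies with
\begin{equation}\label{w}
w=\frac{m}{3(1+\alpha)}-1 .
\end{equation}
The threshold $w=-1/3$ is at $m=2(1+\alpha)$.

\subsection{New Variable Modified Chaplygin gas}

Let $X=\rho_E^{1+\alpha}$, and let a prime denote $d/d\ln a$. Then $X'=-m_0[(1+A)X-B]$, so
\begin{equation}
X=a^{-m_0}e^{m_0A(a)/\nu}\left[C_4+m_0B_0\int_1^ax^{m_0-m-1}e^{-m_0A(x)/\nu}dx\right].
\end{equation}
For $m<m_0$ this gives $X\sim m_0B_0a^{-m}/(m_0-m)$. For $m\ge m_0$ we have $X\to0$, and $a^{m_0}X$ is eventually bounded below by a positive constant. In all cases $B/X$ is bounded at large $a$. Repeated differentiation of $(\ln X)'=-m_0(1+A-B/X)$ then shows that $f$ is regular for $m>0$.

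For $m=0$ we have $X\to B_0$. At any critical point $X''=m_0\nu AX>0$, so $X$ is eventually monotone, and the pressure is bounded. The classification in $m$ is therefore that of the VMCG, including (\ref{w}), with $\rho_\infty=B_0^{1/(1+\alpha)}$ when $m=0$.

\subsection{Generalized Cosmic Chaplygin gas}

For the EoS (\ref{gccg}) and $C_5>0$,
\begin{equation}
\rho_E^{1+\alpha}=C+\left[1+C_5a^{-3(1+\alpha)(1+\omega)}\right]^{1/(1+\omega)} .
\end{equation}
This decreases to $\rho_\infty^{1+\alpha}=C+1$ if $-1<\omega<0$, and to $\rho_\infty^{1+\alpha}=C$ if $\omega<-1$. We take this limit to be positive. The pressure is then bounded at large $a$, the deviation never decays, and (\ref{floor}) holds in every state if $\rho_\infty<\rho_1$.

\section{Comparative Analysis and Cosmological Implications}

The table shows how the two deviations scale as $z\to-1$, up to positive constants. The first row holds for all states when $0<\rho_\infty<\rho_1$. The other rows hold for states in $\mathcal D$, with $w$ given by (\ref{w}).

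\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Model & $\Om_L-\Om_E$ & $\Om_Q-\Om_E$\\
\hline
GCG, MCG, GCCG; variable gases with $m=0$ & constant & the same constant\\
Variable gases, $0<m<2(1+\alpha)$ & $(1+z)^{6(1+w)}$ & $(1+z)^{6(1+w)}$\\
Variable gases, $m=2(1+\alpha)$ & $(1+z)^4$ & $(1+z)^4\ln^2(1+z)$\\
Variable gases, $2(1+\alpha)<m<3(1+\alpha)$ & $(1+z)^{6(1+w)}$ & $(1+z)^{3(1-w)}$\\
\hline
\end{tabular}
\end{center}

In the first row the loop correction is permanent, and it is the only correction left in the limit. The effective equation gives that limit correctly even for widely spread states. For a Planckian $\rho_1$ and the observed DE density, (\ref{floor}) is of order $10^{-123}$, far below observational reach. Time reversal gives $\eta\to-\sqrt{r(1-r)}$ in the remote past. So every state passes through $H_Q=0$, where the correction cancels the whole Einstein term. This confirms the large early deviation reported in \cite{Rudra}.

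In the second row the power is right but the coefficient is not. With the delay $T=t_1\Theta$ in physical units, Theorem 2 reads
\begin{equation}
H_Q^2=\frac{\kappa^2}3\left(\rho-\frac{\rho^2}{\rho_{\rm eff}}\right)+o(\rho^2),\qquad
\frac1{\rho_{\rm eff}}=\frac1{\rho_1}+\frac34\kappa^2(1+w)^2(\Delta T)^2 .
\end{equation}
This is a counterpart, for models that are not soluble, of the lowered critical density of \cite{AG}. Since $\Delta T\,\Delta M\ge\hbar/2$, the added term is at least $3\kappa^2\hbar^2(1+w)^2/(16(\Delta M)^2)$. The holonomy term is the larger of the two only if $\Delta T<2t_1/(1+w)$.

In the last row, with $V=n_tV_1$,
\begin{equation}
H_E^2-H_Q^2\sim\frac{\kappa^2}3\left(\frac w{1+3w}\right)^2\frac{(\Delta M)^2}{V^2\rho}.
\end{equation}
The critical density has dropped out of the leading correction. The threshold $w=-1/3$ is also the boundary of accelerated expansion, and (\ref{taylor}) shows how it arises. With acceleration, components of different dust energy reach a given large volume within a bounded time of one another. Without it, their arrival times spread without limit.

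We can now revisit the parameter values of \cite{Rudra}. The variable gases were plotted there with $m=4$ and $\alpha=1/2$, so $w=-1/9$. Their deviation does decay, but for states in $\mathcal D$ it decays as $(1+z)^{10/3}$, where the effective equation gives $(1+z)^{16/3}$. The values used for the GCG, MCG and GCCG give $\rho_\infty\approx1.31$, $1.08$ and $3.30$, all above the chosen $\rho_1=0.2$. These cases fall under Theorem 1(c) and have no sustained expansion.

\section{Conclusion}

We have determined the future of the loop quantum correction to \textit{Om} from the quantum evolution equation. For monotone DE and positive dust energy, the correction decays in time average exactly when the DE density tends to zero. For a subcritical de Sitter future it freezes at the value predicted by the effective equation, in every state. For power-law DE with $-1<w<0$, the effective equation underestimates it in every state, and by an unbounded factor once $w\ge-1/3$. In these two classes of models, the holonomy term therefore contributes to the leading future correction only if the expansion keeps accelerating.

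The results concern the flat isotropic model with the clock, factor ordering and observables of \cite{HP}. We have not computed decay rates when the DE dilutes at least as fast as dust. At $\rho_\infty=\rho_1$ we have shown only that the deviation does not decay.

\end{document}
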